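\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\tr}{tr}

\title{Lifshitz tail of the susceptibility matrix of the disordered Ising ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the susceptibility matrix of the Ising ferromagnet on $\Z^d$, $d\ge2$, with bounded i.i.d.\ couplings. Bray predicted in 1987 that, in the Griffiths phase, the density of states of its inverse vanishes like $\exp(-A/\mu)$ as $\mu\downarrow0$. We prove this law for the integrated density of states whenever the averaged correlation length is finite, and we identify $A$ as the least relative entropy per unit of squared magnetization. The identification excludes at most countably many temperatures, and none for the bond-diluted model. Below the percolation threshold, the result covers the whole Griffiths phase. We also find the almost sure asymptotics of the largest eigenvalue, and show that homogeneous droplets do not give the correct constant in general.
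\end{abstract}

\section{Introduction}

Ferromagnets with random couplings are the basic models of magnets with frozen impurities. The simplest one is the bond-diluted Ising model, in which each edge $e$ of $\Z^d$ independently carries the coupling $J_e=1$ with probability $p$ and $J_e=0$ otherwise. Dilution lowers the ordering temperature, but a large sample still contains large regions that are locally ordered. Griffiths \cite{Griffiths1969} showed that such regions can make the magnetization a non-analytic function of the field. The range of temperatures between the ordering temperatures of the disordered and the pure model is now called the Griffiths phase.

The singularity in the field is very weak \cite{Harris1975,DKP1995}. Bray and Moore \cite{BrayMoore1982} proposed to detect the Griffiths phase through the spectrum of the susceptibility matrix. Up to a factor of the inverse temperature $\beta$, this is the matrix
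\[
G^\Lambda(x,y)=\langle\sigma_x\sigma_y\rangle_\Lambda,\qquad x,y\in\Lambda,
\]
of two-point functions in a box $\Lambda$. Above the critical temperature of the pure model, its norm is bounded uniformly in $\Lambda$. Below it, rare regions should produce arbitrarily large eigenvalues. Bray \cite{Bray1987} argued that the density of states $\rho$ of $(G^\Lambda)^{-1}$ satisfies
\begin{equation}\label{eq:bray}
\rho(\mu)\sim\exp(-A/\mu),\qquad \mu\downarrow0,
\end{equation}
throughout the Griffiths phase. He also argued that $A$ diverges at the critical temperature of the pure model and vanishes at the onset of long-range order.

The prediction \eqref{eq:bray} is supported by droplet arguments and by the analysis of the $O(n)$ model at $n=\infty$ \cite{Bray1987,BrayHuifang1989}. The analogous tail for the sample-to-sample distribution of the bulk susceptibility has been studied by rare-event simulations \cite{HukushimaIba2008,MHW2024}. Rigorous work on the Griffiths phase has mostly concerned other quantities, such as the smoothness of correlations \cite{DKP1995} and the slow relaxation of Glauber dynamics \cite{CMM1997,ACCMM1998}. The closest rigorous result that we know is at zero temperature. There the nonzero eigenvalues of $G^\Lambda$ are the sizes of percolation clusters, and an exponential rate exists by supermultiplicativity; see \cite{KunzSouillard1978} and \cite[Section 6.3]{Grimmett1999}. We are not aware of a proof of \eqref{eq:bray} at positive temperature.

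In this paper, we prove \eqref{eq:bray} and determine the constant. Since a density need not exist, we work with the integrated density of states $\N(\mu)$, the limiting expected fraction of eigenvalues of $(G^\Lambda)^{-1}$ in $[0,\mu]$. Write $\Lambda_n=[-n,n]^d\cap\Z^d$. Let $\beta_0$ be the critical inverse temperature of the pure model, and let $p_c$ be the bond percolation threshold. For the diluted model, our result reads as follows.

\begin{theorem}[Bond-diluted case]\label{thm:dilute}
Let $d\ge2$, $0<p<1$ and $\beta>\beta_0$. Suppose that $p<p_c$ or $p\tanh\beta<\tanh\beta_0$. Then there is a constant $A\in(0,\infty)$, given by \eqref{eq:A} below, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] As $\mu\downarrow0$, we have $\N(\mu)=\exp(-(A+o(1))/\mu)$.
\item[\textup{(ii)}] Almost surely, $\norm{G^{\Lambda_n}}/\log|\Lambda_n|\to1/A$ as $n\to\infty$.
\end{enumerate}
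\end{theorem}

For $p<p_c$ the Griffiths phase is the half-line $\beta>\beta_0$, so Theorem~\ref{thm:dilute} covers all of it. Our main result, Theorem~\ref{thm:main}, allows general bounded couplings, and it replaces the explicit hypotheses on $(p,\beta)$ by finiteness of the correlation length.

The proof makes precise the picture that an ordered region with local magnetizations $m_x$ contributes an eigenvalue close to $\sum_xm_x^2$. The main difficulty is that the relevant regions need not be bulky. At low temperature, for example, a single lattice plane in $\Z^3$ is already ordered. Large deviation estimates at the scale of the volume of a box say nothing about such sets. We overcome this by superposing random translates of the set and applying the Harris inequality (Lemma~\ref{lem:thin}). The resulting estimate holds for sets of any shape, and it is combined with a weighted Schur test and the random-cluster representation. For the lower bound, we surround an optimal region by a thin ordered shell, which acts on it like a plus boundary condition. This step uses the results of Pisztora \cite{Pisztora1996}, Bodineau \cite{Bodineau2005}, and Duminil-Copin, Goswami and Raoufi \cite{DGR2020} on the pure model.

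\subsection{Main result}

We first fix the model. Throughout, $d\ge2$, $|x|$ is the supremum norm, and $\Lambda_n(x)=x+\Lambda_n$.

\begin{definition}[Model]
Let $\pi\neq\delta_1$ be a probability measure on $[0,1]$ whose support contains $1$. Under $\P$, the couplings $J_e$ on the edges of $\Z^d$ are i.i.d.\ with law $\pi$. For a finite set $\Lambda$, the free measure $\langle\cdot\rangle_\Lambda$ on $\{\pm1\}^\Lambda$ has weight $\exp(\beta\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y)$. The plus measure $\langle\cdot\rangle_\Lambda^+$ also includes the edges leaving $\Lambda$, with $\sigma=1$ on $\Lambda^c$. We set
\[
G^\Lambda(x,y)=\langle\sigma_x\sigma_y\rangle_\Lambda,\quad m_x^\Lambda=\langle\sigma_x\rangle^+_\Lambda,\quad G=\lim_{n\to\infty}G^{\Lambda_n},\quad m_x=\lim_{n\to\infty}m_x^{\Lambda_n}.
\]
Let $\nu_n$ be the expected empirical spectral measure of $G^{\Lambda_n}$. If $\nu_n$ converges weakly to a probability measure $\nu$, we set $\N(\mu)=\nu([1/\mu,\infty))$.
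\end{definition}

The first condition places the model in the paramagnetic phase.

\begin{condition}[Finite correlation length]\label{cond:xi}
There are $C,c>0$ such that $\E\, G(0,x)\le Ce^{-c|x|}$ for all $x\in\Z^d$.
\end{condition}

This condition holds on an interval of $\beta$ that extends strictly beyond $\beta_0$; see Lemma~\ref{lem:range}.

The constant in \eqref{eq:bray} is given by a variational problem over environments. We regard $J$ as a field on $\Z^d$ with values in $[0,1]^d$, by attaching the edges $\{x,x+e_i\}$ to the site $x$. For a translation-invariant law $\Q$ of $J$, let
\[
h(\Q)=\lim_{n\to\infty}\frac{H(\Q_{\Lambda_n}\,|\,\P_{\Lambda_n})}{|\Lambda_n|},\qquad q_\beta(\Q)=\E_\Q[m_0^2],
\]
where $H$ is the relative entropy of the marginals on $\Lambda_n$.

\begin{definition}[Rate]
With the convention $\inf\emptyset=\infty$, define
\begin{equation}\label{eq:A}
A(\beta)=\inf\left\{\frac{h(\Q)}{q_\beta(\Q)}:\ \Q\text{ translation-invariant},\ q_\beta(\Q)>0\right\}.
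\end{equation}
\end{definition}

The function $A$ is nonincreasing. Hence the second condition fails for at most countably many $\beta$, and it never fails for the diluted model.

\begin{condition}[Regularity]\label{cond:reg}
Either $\pi(\{1\})>0$, or $A$ is left-continuous at $\beta$.
\end{condition}

\begin{theorem}[General disorder]\label{thm:main}
Let $\beta>\beta_0$ satisfy Condition~\ref{cond:xi}. Then $\nu_n$ converges weakly to a probability measure, $0<A(\beta)<\infty$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] Under Condition~\ref{cond:reg},
\[
\lim_{\mu\downarrow0}\mu\log\N(\mu)=-A(\beta).
\]
Without it, all limit points of $\mu\log\N(\mu)$ lie in $[-A(\beta-),-A(\beta)]\subset(-\infty,0)$.
\item[\textup{(ii)}] Under Condition~\ref{cond:reg}, almost surely,
\[
\lim_{n\to\infty}\frac{\norm{G^{\Lambda_n}}}{\log|\Lambda_n|}=\frac1{A(\beta)}.
\]
\item[\textup{(iii)}] We have $A(\beta)\to\infty$ as $\beta\downarrow\beta_0$.
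\end{enumerate}
\end{theorem}

The upper bound in (i) comes from the estimate
\begin{equation}\label{eq:EM}
\sup_\Lambda\frac1{|\Lambda|}\E\tr e^{\theta G^\Lambda}<\infty,
\end{equation}
which we prove for all $\theta<A(\beta)$. Condition~\ref{cond:xi} is necessary for such an estimate: if it fails, then a fixed moment of $\nu_n$ already diverges (Theorem~\ref{thm:converse}).

Two parts of Bray's picture are not proved here. When the disordered model has an ordering transition, Condition~\ref{cond:xi} is expected to hold all the way up to it, and $A$ is expected to vanish there. We establish neither statement.

\subsection{Organization of the paper}

Section~\ref{sec:rep} collects the tools from the random-cluster representation and reduces the problem to estimates in finite volume. Section~\ref{sec:upper} proves the upper bound on the tail, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:proof} contains the proofs of the main results, the converse statement, and a comparison with homogeneous droplets. Three technical lemmas are proved in Appendix~\ref{sec:app}.

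\section{Random-cluster representation}\label{sec:rep}

By the Griffiths inequalities, $G^\Lambda(x,y)$ and $m_x^\Lambda$ are nonnegative and nondecreasing in each $\beta J_e$. The first is nondecreasing in $\Lambda$ and the second is nonincreasing in $\Lambda$. Moreover, $\langle\sigma_x\sigma_y\rangle^+_\Lambda\ge m^\Lambda_xm^\Lambda_y$. Since $G^\Lambda$ has nonnegative entries, $\norm{G^\Lambda}$ is also nondecreasing in $\Lambda$.

We use the Simon--Lieb inequality \cite{Simon1980,Lieb1980} in the form given in \cite{DCT2016}: for $x\in S\subset\Lambda$,
\begin{equation}\label{eq:SL}
m_x^\Lambda\le\beta\sum_{u\in S,\ v\notin S,\ u\sim v}G^S(x,u)\,m_v^\Lambda,
\end{equation}
where $m^\Lambda_v=1$ for $v\notin\Lambda$. We write $m_*(\beta)$ for the spontaneous magnetization of the pure model $J\equiv1$. It satisfies $m_*(\beta_0)=0$ \cite{Yang1952,ADS2015}, and the pure two-point function decays exponentially for $\beta<\beta_0$ \cite{ABF1987}.

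Let $\phi^0_\Lambda$ and $\phi^1_\Lambda$ be the free and wired random-cluster measures with cluster weight $2$ and edge parameters $1-e^{-2\beta J_e}$; see \cite{Grimmett2006}. Under $\phi^0_\Lambda$, the edges not contained in $\Lambda$ are closed. Under $\phi^1_\Lambda$, the set $\Lambda^c$ is identified with one vertex. Then
\[
G^\Lambda(x,y)=\phi^0_\Lambda(x\lr y),\qquad\langle\sigma_x\sigma_y\rangle^+_\Lambda=\phi^1_\Lambda(x\lr y),\qquad m_x^\Lambda=\phi^1_\Lambda(x\lr\Lambda^c).
\]
The domain Markov property and monotonicity give, for every finite $S\ni x$,
\begin{equation}\label{eq:arm}
\phi^0_\Lambda\bigl(x\lr S^c\,\big|\,\text{the edges with no endpoint in }S\bigr)\le m_x^S.
\end{equation}

We need a coarse-grained description of several clusters at once. Fix integers $s,k\ge1$, and call the sets $sz+\{0,\dots,s-1\}^d$, $z\in\Z^d$, \emph{blocks}. Given $J$, let $\omega_1,\dots,\omega_k$ be independent samples of $\phi^0_\Lambda$. For $x\in\Lambda$, let $\Gamma(x)$ be the set of blocks that meet the cluster of $x$ in at least one $\omega_i$. It is connected and contains the block of $x$. The number of such sets with $j$ blocks is at most $K^j$, where $K=4d^2$. We use $\P$ and $\E$ also for the joint law of $(J,\omega_1,\dots,\omega_k)$.

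\begin{lemma}\label{lem:blocks}
Suppose that $ks^d\,\E\, m_0^{\Lambda_s}\le\delta$ with $\delta\in(0,1]$. Then, for every set $\Gamma$ of $j$ blocks,
\[
\P(\Gamma(x)=\Gamma)\le\delta^{(j-3^d)/4^d}.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:arm} in a well-separated subfamily of $\Gamma$. The details are in Appendix~\ref{app:blocks}.
\end{proof}

\begin{corollary}[Finite-size criterion]\label{cor:criterion}
Let $\delta_0=(2K)^{-4^d}$. Condition~\ref{cond:xi} holds if and only if $s^d\,\E\, m_0^{\Lambda_s}<\delta_0$ for some $s\ge1$. In that case, $\E\, m_0^{\Lambda_s}$ decays exponentially in $s$, and Condition~\ref{cond:xi} also holds at all smaller and at some larger inverse temperatures.
\end{corollary}

\begin{proof}
Under Condition~\ref{cond:xi}, the inequality \eqref{eq:SL} with $S=\Lambda=\Lambda_s$ shows that $\E\, m_0^{\Lambda_s}$ decays exponentially. Conversely, suppose that $s^d\,\E\, m_0^{\Lambda_s}<\delta_0$. Lemma~\ref{lem:blocks} with $k=1$ gives $\P(|\Gamma(0)|=j)\le C2^{-j}$, uniformly in $\Lambda$. Since $0\lr x$ implies $|\Gamma(0)|\ge|x|/s$, Condition~\ref{cond:xi} follows. The last claim holds because $\E\, m_0^{\Lambda_s}$ is continuous and nondecreasing in $\beta$.
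\end{proof}

The next lemma is classical; the concavity argument goes back to Falk and Gehring \cite{FalkGehring1975}.

\begin{lemma}\label{lem:range}
Condition~\ref{cond:xi} holds if $\E\tanh(\beta J_e)<\tanh\beta_0$, and hence for some $\beta>\beta_0$. It holds for all $\beta$ if $\P(J_e>0)<p_c$.
\end{lemma}

\begin{proof}
Let $e=\{u,v\}$ and $t=\tanh(\beta J_e)$. Then $G^\Lambda(x,y)=(a+tb)/(1+tc)$, where $a,b,c$ are the expectations of $\sigma_x\sigma_y$, $\sigma_x\sigma_y\sigma_u\sigma_v$ and $\sigma_u\sigma_v$ at $J_e=0$. Since $c\ge0$ and $b\ge ac$, this function is concave in $t$. Applying Jensen's inequality to one edge at a time, we bound $\E\, G$ by the pure two-point function at $\beta'$, where $\tanh\beta'=\E\tanh(\beta J_e)$. This proves the first claim. For the second, $G(0,x)$ vanishes unless $0$ and $x$ are joined by edges with $J_e>0$. This event has exponentially small probability below $p_c$ \cite[Chapter 5]{Grimmett1999}.
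\end{proof}

Finally, we relate the density of states to estimates in finite volume.

\begin{lemma}\label{lem:dos}
\begin{enumerate}
\item[\textup{(i)}] For every cube $B$ and every convex nondecreasing $F\ge0$,
\[
\liminf_{n\to\infty}\int F\,d\nu_n\ge\frac1{|B|}\E\, F(\norm{G^B}).
\]
\item[\textup{(ii)}] Suppose that \eqref{eq:EM} holds for some $\theta>0$. Then $\nu_n$ converges weakly to a probability measure $\nu$ with $\int e^{\theta t}\,d\nu(t)<\infty$. Moreover, $\int F\,d\nu_n\to\int F\,d\nu$ for every continuous $F$ of polynomial growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) uses test vectors on disjoint translates of $B$, and part (ii) uses the method of moments. See Appendix~\ref{app:dos}.
\end{proof}

\section{Upper bound, $\theta\in(0,A(\beta))$}\label{sec:upper}

\subsection{Estimate of the squared magnetization on an arbitrary set}

For $\ell\ge1$, $y\in\Z^d$ and a finite set $U$, let
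\[
f_y^\ell=\bigl(m_y^{\Lambda_\ell(y)}\bigr)^2,\qquad f^\ell(U)=\sum_{y\in U}f_y^\ell.
\]
Each $f^\ell_y$ is a continuous, local and nondecreasing function of $J$ with values in $[0,1]$, and $f^\ell_y\downarrow m_y^2$ as $\ell\to\infty$. The Gibbs variational principle \cite[Chapter 15]{Georgii2011} gives
\begin{equation}\label{eq:pressure}
\psi_\ell(\theta):=\lim_{n\to\infty}\frac1{|\Lambda_n|}\log\E\, e^{\theta f^\ell(\Lambda_n)}=\max_\Q\bigl\{\theta\,\E_\Q f_0^\ell-h(\Q)\bigr\}.
\end{equation}
The maximum is over the weakly compact set of translation-invariant laws, on which $h$ is lower semicontinuous.

\begin{lemma}\label{lem:pressure}
If $0<\theta<A(\beta)$, then $\psi_\ell(\theta)\downarrow0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The sequence $\psi_\ell(\theta)$ is nonnegative and nonincreasing. Let $\Q_\ell$ be a maximizer in \eqref{eq:pressure}, and let $\Q$ be a subsequential limit. For $\ell\ge L$, we have $\psi_\ell(\theta)\le\theta\,\E_{\Q_\ell}f_0^L-h(\Q_\ell)$. Letting $\ell\to\infty$ and then $L\to\infty$, we obtain
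\[
\lim_{\ell\to\infty}\psi_\ell(\theta)\le\theta q_\beta(\Q)-h(\Q)\le0,
\]
where the last inequality follows from \eqref{eq:A}.
\end{proof}

Lemma~\ref{lem:pressure} concerns boxes, and its error term is proportional to their volume. The following lemma transfers it to sets of any shape, with an error proportional to the size of the set.

\begin{lemma}\label{lem:thin}
For every finite $U\subset\Z^d$, $\theta>0$ and $\rho\in(0,1]$,
\begin{equation}\label{eq:thin}
\log\E\, e^{\theta f^\ell(U)}\le\left(\frac{\psi_\ell(\theta)}\rho+\frac{\theta\rho}2\right)|U|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\emptyset\ne U\subset\Lambda_R$. For $V\subset\Lambda_n$, let $N_y$ be the number of $v\in V$ with $y\in U+v$. The variables $e^{\theta f^\ell(U+v)}$ are positive and nondecreasing in $J$, and they have the same mean. By the Harris inequality and $N_yf^\ell_y\le f^\ell_y+(N_y-1)_+$,
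\begin{align*}
|V|\log\E\, e^{\theta f^\ell(U)}&\le\log\E\exp\Bigl(\theta\sum_{y\in\Lambda_{n+R}}N_yf^\ell_y\Bigr)\\
&\le\log\E\, e^{\theta f^\ell(\Lambda_{n+R})}+\theta\sum_{y\in\Lambda_{n+R}}(N_y-1)_+.
\end{align*}
We now average over a random set $V$ that contains each point of $\Lambda_n$ independently with probability $\rho/|U|$. The mean of $|V|$ is $\rho|\Lambda_n|/|U|$. Each $N_y$ is binomial with mean at most $\rho$, so the mean of $(N_y-1)_+\le\binom{N_y}2$ is at most $\rho^2/2$. Dividing by $|\Lambda_n|$ and letting $n\to\infty$, we find that
\[
\frac\rho{|U|}\log\E\, e^{\theta f^\ell(U)}\le\psi_\ell(\theta)+\frac{\theta\rho^2}2.\qedhere
\]
\end{proof}

\subsection{Estimate of $\tr e^{\theta G^\Lambda}$}

In the next proposition, the block size $s$ is chosen before the scale $\ell$ and does not depend on it. This is what allows us to apply Lemma~\ref{lem:thin}.

\begin{proposition}\label{prop:upper}
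Let $\beta_1$ satisfy Condition~\ref{cond:xi}, and let $\theta_0>0$ and $\kappa\in(0,1)$. There is an integer $s=s(\beta_1,\theta_0,\kappa)$ with the following property. Suppose that $\beta\le\beta_1$, $0<\theta\le\theta_0$, and that for some $\ell$,
\begin{equation}\label{eq:hyp}
\log\E\, e^{\theta f^\ell(U)}\le s^{-d}|U|\qquad\text{for all finite }U\subset\Z^d.
\end{equation}
Then \eqref{eq:EM} holds with $(1-\kappa)\theta$ in place of $\theta$.
\end{proposition}

\begin{proof}
For $s$ to be chosen below, set
\[
\eta=s^{-d/2},\qquad k=s^{d+1},\qquad w_x=\max\bigl\{m_x^{\Lambda_\ell(x)},\eta\bigr\},\qquad Y_x=\frac1{w_x}\sum_{y\in\Lambda}G^\Lambda(x,y)w_y.
\]

We first compare $G^\Lambda$ with a diagonal matrix. From $2v_xv_y\le v_x^2w_y/w_x+v_y^2w_x/w_y$, we get $\langle v,G^\Lambda v\rangle\le\sum_xY_xv_x^2$ for every real vector $v$. By the min-max principle,
\begin{equation}\label{eq:schur}
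\tr e^{tG^\Lambda}\le\sum_{x\in\Lambda}e^{tY_x},\qquad t\ge0.
\end{equation}

We next bound $Y_x$. Suppose that $|x-y|>2\ell+1$. Then no edge meets both $\Lambda_\ell(x)$ and $\Lambda_\ell(y)$, and a connection from $x$ to $y$ leaves both boxes. Applying \eqref{eq:arm} twice gives $G^\Lambda(x,y)\le w_xw_y$. Since also $w_xw_y\ge\eta^2$,
\[
G^\Lambda(x,y)\le w_xw_y\min\{1,G^\Lambda(x,y)/\eta^2\}.
\]
The function $g(t)=1-(1-t)^k$ is concave and increasing on $[0,1]$, with $g(0)=0$ and $g(\eta^2)\ge1-e^{-s}$. Hence $\min\{1,t/\eta^2\}\le g(t)/(1-e^{-s})$.

Given $J$, the number $g(G^\Lambda(x,y))$ is the probability that $x\lr y$ in at least one of $\omega_1,\dots,\omega_k$. On this event, $y$ belongs to $U_{\Gamma(x)}$, where $U_\Gamma$ denotes the union of the blocks in $\Gamma$. Using $w_y^2\le f^\ell_y+s^{-d}$, and bounding each term with $|x-y|\le2\ell+1$ by $1/\eta$, we obtain
\begin{equation}\label{eq:Y}
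Y_x\le\frac{(4\ell+3)^d}\eta+\frac1{1-e^{-s}}\,\E\bigl[f^\ell(U_{\Gamma(x)})+|\Gamma(x)|\ \big|\ J\bigr].
\end{equation}

It remains to estimate the exponential moment. Let $\gamma=1-\kappa/2$, and take $s$ so large that $(1-\kappa)/(1-e^{-s})\le\gamma$. Let $\delta$ be the value of $s^{2d+1}\,\E\, m_0^{\Lambda_s}$ at $\beta_1$. It tends to $0$ as $s\to\infty$ by Corollary~\ref{cor:criterion}, and it bounds $ks^d\,\E\, m_0^{\Lambda_s}$ for all $\beta\le\beta_1$. We apply Jensen's inequality to \eqref{eq:Y}, then H\"older's inequality, and then Lemma~\ref{lem:blocks} and \eqref{eq:hyp}. This gives
\begin{align*}
\E\, e^{(1-\kappa)\theta Y_x}&\le C\sum_\Gamma e^{\theta_0|\Gamma|}\,\E\bigl[\mathbf 1_{\{\Gamma(x)=\Gamma\}}e^{\gamma\theta f^\ell(U_\Gamma)}\bigr]\\
&\le C\sum_\Gamma e^{\theta_0|\Gamma|}\,\P(\Gamma(x)=\Gamma)^{\kappa/2}\bigl(\E\, e^{\theta f^\ell(U_\Gamma)}\bigr)^\gamma\\
&\le C\sum_{j\ge1}K^je^{(\theta_0+1)j}\,\delta^{\kappa(j-3^d)/(2\cdot4^d)},
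\end{align*}
where $C$ depends on $\ell$, $s$ and $\theta_0$, but not on $x$ or $\Lambda$. The series converges once $s$ is large in terms of $\beta_1$, $\theta_0$ and $\kappa$. Together with \eqref{eq:schur}, this proves the proposition.
\end{proof}

\begin{corollary}\label{cor:upper}
\begin{enumerate}
\item[\textup{(i)}] Under Condition~\ref{cond:xi}, the bound \eqref{eq:EM} holds for some $\theta>0$.
\item[\textup{(ii)}] Under Condition~\ref{cond:xi}, it holds for every $\theta\in(0,A(\beta))$.
\item[\textup{(iii)}] For every $\theta>0$, it holds at some $\beta>\beta_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $s=s(\beta,1,1/2)$. Since $f^\ell_y\le1$, the hypothesis \eqref{eq:hyp} holds with $\theta=s^{-d}$.

For (ii), fix $\theta'\in(\theta,A(\beta))$ and let $s=s(\beta,\theta',1-\theta/\theta')$. Choose $\rho\in(0,1]$ with $\theta'\rho\le s^{-d}$. By Lemma~\ref{lem:pressure}, there is $\ell$ with $\psi_\ell(\theta')\le\rho s^{-d}/2$. Then \eqref{eq:thin} gives \eqref{eq:hyp} for $\theta'$.

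For (iii), fix $\beta_1>\beta_0$ satisfying Condition~\ref{cond:xi}, and let $s=s(\beta_1,2\theta,1/2)$. Since $m_*(\beta_0)=0$, there is $\ell$ such that $2\theta f_0^\ell<s^{-d}$ for $J\equiv1$ and $\beta=\beta_0$. By continuity and monotonicity, the same inequality holds for all $J$ at some $\beta\in(\beta_0,\beta_1]$. This gives \eqref{eq:hyp} for $2\theta$.
\end{proof}

\section{Lower bound, $\theta\in(A(\beta),\infty)$}\label{sec:lower}

\subsection{Screening by an ordered shell}

The rate \eqref{eq:A} is defined through the plus state, whereas $G^\Lambda$ has free boundary conditions. The following lemma shows that an ordered shell removes the difference, whatever the couplings inside it are.

\begin{lemma}\label{lem:screen}
Fix $\beta>\beta_0$ and $\epsilon\in(0,1)$. Let $r=4\lfloor\epsilon n\rfloor$ and $B=\Lambda_{n+6r}$. There is a sequence $\epsilon_n\to0$ with the following property. If $J_e=1$ for all edges not contained in $\Lambda_n$, then
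\[
G^B(x,y)\ge m_x^Bm_y^B-\epsilon_n\qquad\text{for all }x,y\in\Lambda_n.
\]
\end{lemma}

\begin{proof}
We couple the free and wired measures so that, with high probability, they induce the same boundary condition on a box containing $\Lambda_n$. The full argument is in Appendix~\ref{app:screen}.
\end{proof}

\subsection{Estimate of the probability of a large eigenvalue}

If $\pi$ has no atom at $1$, the couplings in the shell can only be forced to be close to $1$. To treat both cases together, we set
\[
A_-(\beta)=\inf\bigl\{A(a\beta):\ 0<a\le1,\ \pi([a,1])>0\bigr\}.
\]
Then $A(\beta)\le A_-(\beta)\le A(\beta-)$, and $A_-(\beta)=A(\beta)$ under Condition~\ref{cond:reg}.

\begin{proposition}\label{prop:lower}
Let $\theta>A_-(\beta)$. There is $C>0$ such that, for every sufficiently large $\lambda$, some cube $B$ with $|B|\le C\lambda$ satisfies
\[
\P\bigl(\norm{G^B}\ge\lambda\bigr)\ge e^{-\theta\lambda}.
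\]
\end{proposition}

\begin{proof}
Choose $a$ with $\pi([a,1])>0$ and $A(a\beta)<\theta$, and then choose $\Q$ with $h(\Q)<\theta q_{a\beta}(\Q)$. Both $h$ and $q_{a\beta}$ are averages of their values over the ergodic components of $\Q$ \cite[Theorem 15.20]{Georgii2011}. We may therefore assume that $\Q$ is ergodic. Write $h=h(\Q)$ and $q=q_{a\beta}(\Q)$. Since $0<q\le m_*(a\beta)^2$, we have $a\beta>\beta_0$.

Fix $\epsilon\in(0,q/2)$, and let $B$ be as in Lemma~\ref{lem:screen}. Let $\widehat J$ equal $J$ on the edges contained in $\Lambda_n$, and $1$ on all other edges. Let $\widehat m_x$ be the plus magnetization in $B$ with couplings $\widehat J$ at inverse temperature $a\beta$. We consider the events
\begin{align*}
\mathcal E_n&=\Bigl\{\sum_{x\in\Lambda_n}\widehat m_x^2\ge(q-\epsilon)|\Lambda_n|\Bigr\},\\
\mathcal F_n&=\{J_e\ge a\text{ for all edges of }B\text{ not contained in }\Lambda_n\}.
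\end{align*}
They depend on disjoint sets of couplings, so they are independent under $\P$.

We first estimate their probabilities. Since $\widehat J\ge J$, the value $\widehat m_x$ is at least the infinite-volume plus magnetization at $x$ with couplings $J$ at inverse temperature $a\beta$. The ergodic theorem then gives $\Q(\mathcal E_n)\to1$. By the entropy inequality,
\[
\log\P(\mathcal E_n)\ge-\frac{H(\Q_{\Lambda_n}\,|\,\P_{\Lambda_n})+\log2}{\Q(\mathcal E_n)}=-(h+o(1))|\Lambda_n|.
\]
The event $\mathcal F_n$ involves at most $2d|B\setminus\Lambda_n|$ edges. Hence $\log\P(\mathcal F_n)\ge-C_1\epsilon|\Lambda_n|$, where $C_1$ depends only on $d$ and $\pi([a,1])$.

On $\mathcal F_n$, we have $\beta J_e\ge a\beta\widehat J_e$ for every edge of $B$. Monotonicity and Lemma~\ref{lem:screen}, applied at $a\beta$, give $G^B(x,y)\ge\widehat m_x\widehat m_y-\epsilon_n$ for $x,y\in\Lambda_n$. We test $G^B$ on the unit vector proportional to $\widehat m\mathbf 1_{\Lambda_n}$. On $\mathcal E_n\cap\mathcal F_n$, for large $n$, this yields
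\[
\norm{G^B}\ge\sum_{x\in\Lambda_n}\widehat m_x^2-\epsilon_n|\Lambda_n|\ge(q-2\epsilon)|\Lambda_n|.
\]
Let $n$ be the smallest integer with $(q-2\epsilon)|\Lambda_n|\ge\lambda$. Then $|B|\le C\lambda$ and
\[
\log\P\bigl(\norm{G^B}\ge\lambda\bigr)\ge-\frac{h+C_1\epsilon+o(1)}{q-2\epsilon}\,\lambda.
\]
Since $h<\theta q$, the claim follows by choosing $\epsilon$ small.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

We now combine the bounds of Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit $\nu$ exists by Corollary~\ref{cor:upper}(i) and Lemma~\ref{lem:dos}(ii).

We first note that $A$ is finite on $(\beta_0,\infty)$. Take $a<1$ with $a\beta>\beta_0$, and let $\Q$ be the product law with marginal $\pi(\,\cdot\,|\,[a,1])$. Then $h(\Q)=-d\log\pi([a,1])<\infty$ and $q_\beta(\Q)\ge m_*(a\beta)^2>0$. It follows that $A(\beta)$, $A_-(\beta)$ and $A(\beta-)$ are finite.

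Suppose that \eqref{eq:EM} holds with some $\theta_1>0$ at a given $\beta>\beta_0$, and let $\theta_2>A_-(\beta)$. Set $T(\lambda)=\int(t-\lambda)_+\,d\nu(t)$. We apply Lemma~\ref{lem:dos} with $F(t)=(t-\lambda)_+$, and Proposition~\ref{prop:lower} at the level $\lambda+1$. For large $\lambda$, we obtain
\begin{equation}\label{eq:T}
c\lambda^{-1}e^{-\theta_2\lambda}\le T(\lambda)\le Ce^{-\theta_1\lambda}.
\end{equation}
In particular, $\theta_1\le A_-(\beta)\le A(\beta')$ for every $\beta'<\beta$. In other words,
\begin{equation}\label{eq:implication}
\text{if \eqref{eq:EM} holds for $\theta$ at $\beta>\beta_0$, then $A\ge\theta$ on $(0,\beta)$.}
\end{equation}
Together with Corollary~\ref{cor:upper}(iii), this proves part (iii). If $\beta$ satisfies Condition~\ref{cond:xi}, then so does some larger inverse temperature, by Corollary~\ref{cor:criterion}. Applying Corollary~\ref{cor:upper}(i) and \eqref{eq:implication} there gives $A(\beta)>0$.

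We next prove (i). Let $0<\theta_1<A(\beta)$ and $\theta_2>A_-(\beta)$. By Corollary~\ref{cor:upper}(ii), the bound \eqref{eq:EM} holds for $\theta_1$, and hence $\nu([\lambda,\infty))\le Ce^{-\theta_1\lambda}$. For the lower bound, fix $M>\theta_2/\theta_1$. Since
\[
(t-\lambda)_+-(t-M\lambda)_+\le M\lambda\,\mathbf 1_{\{t\ge\lambda\}},
\]
the estimate \eqref{eq:T} gives, for large $\lambda$,
\[
\nu([\lambda,\infty))\ge\frac{T(\lambda)-T(M\lambda)}{M\lambda}\ge c'\lambda^{-2}e^{-\theta_2\lambda}.
\]
Thus all limit points of $\mu\log\N(\mu)$ lie in $[-A_-(\beta),-A(\beta)]$, which proves (i).

It remains to prove (ii). Let $0<\theta_1<A(\beta)<\theta_2$ and $\epsilon\in(0,1)$. By \eqref{eq:EM},
\[
\P\Bigl(\norm{G^{\Lambda_n}}\ge\frac{1+\epsilon}{\theta_1}\log|\Lambda_n|\Bigr)\le C|\Lambda_n|^{-\epsilon}.
\]
This is summable along $n=2^j$. Since $\norm{G^{\Lambda_n}}$ is nondecreasing in $n$, the Borel--Cantelli lemma gives the upper bound.

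For the lower bound, let $\lambda=(1-\epsilon)\theta_2^{-1}\log|\Lambda_n|$, and let $B$ be the cube from Proposition~\ref{prop:lower}. The box $\Lambda_n$ contains at least $c|\Lambda_n|/\lambda$ disjoint translates $B'$ of $B$. The matrices $G^{B'}$ are independent, and $\norm{G^{\Lambda_n}}\ge\norm{G^{B'}}$ for each of them. Therefore
\[
\P\bigl(\norm{G^{\Lambda_n}}<\lambda\bigr)\le\exp\bigl(-c|\Lambda_n|^\epsilon/\lambda\bigr),
\]
which is summable in $n$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilute}]
Here $\pi=p\delta_1+(1-p)\delta_0$, so Condition~\ref{cond:reg} holds. Since $\E\tanh(\beta J_e)=p\tanh\beta$, Condition~\ref{cond:xi} follows from Lemma~\ref{lem:range}. We conclude by Theorem~\ref{thm:main}.
\end{proof}

We now show that Condition~\ref{cond:xi} can be read off from the spectrum.

\begin{theorem}[Necessity of a finite correlation length]\label{thm:converse}
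If Condition~\ref{cond:xi} fails, then $\int t^{6d+1}\,d\nu_n(t)\to\infty$. Consequently, Condition~\ref{cond:xi} holds if and only if \eqref{eq:EM} holds for some $\theta>0$.
\end{theorem}

\begin{proof}
Suppose that $\norm{G^{\Lambda_s}}\le\lambda$. Let $u_x=m_x^{\Lambda_s}$, extended by $1$ outside $\Lambda_s$, and let $M_j=\sum_{x\in\Lambda_j}u_x^2$. For $0\le j\le s$, the inequality \eqref{eq:SL} with $S=\Lambda_j$ reads $u\le\beta G^{\Lambda_j}b$ on $\Lambda_j$, where $b_x=\sum_{v\sim x,\,v\notin\Lambda_j}u_v$. A site outside $\Lambda_j$ has at most one neighbor in $\Lambda_j$, so $\norm b^2\le2d(M_{j+1}-M_j)$. Hence
\[
M_j\le2d\beta^2\lambda^2(M_{j+1}-M_j).
\]
Iterating this inequality gives
\[
u_0^2=M_0\le|\Lambda_{s+1}|\Bigl(1+\frac1{2d\beta^2\lambda^2}\Bigr)^{-s-1}.
\]
For $\lambda=s^{1/3}$ and large $s$, we get $u_0\le e^{-cs^{1/3}}$.

If Condition~\ref{cond:xi} fails, Corollary~\ref{cor:criterion} now gives
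\[
\delta_0s^{-d}\le\E\, m_0^{\Lambda_s}\le\P\bigl(\norm{G^{\Lambda_s}}>s^{1/3}\bigr)+e^{-cs^{1/3}}.
\]
By Lemma~\ref{lem:dos}(i) with $B=\Lambda_s$, we have $\liminf_n\int t^{6d+1}\,d\nu_n\ge c's^{1/3}$ for all large $s$. This proves the first claim. The second follows from it and Corollary~\ref{cor:upper}(i).
\end{proof}

\subsection{Homogeneous droplets}

The usual droplet argument for the diluted model considers compact regions in which the bond concentration is raised uniformly to some value $p'$. This amounts to restricting the infimum in \eqref{eq:A} to the Bernoulli product laws $\P_{p'}$. We denote the resulting constant by $A_{\mathrm{hom}}(\beta)$. It is an upper bound for $A(\beta)$, but it can be strictly larger.

\begin{proposition}
There are $c,p_0>0$, depending only on $d$, such that the bond-diluted model with $p<p_0$ satisfies
\[
\limsup_{\beta\to\infty}A(\beta)\le\log\frac1p,\qquad\inf_{\beta>0}A_{\mathrm{hom}}(\beta)\ge(1+c)\log\frac1p.
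\]
\end{proposition}

\begin{proof}
Consider the grid formed by the lattice lines through the points of $s\Z^d$. It contains $ds^{1-d}$ edges and $(d(s-1)+1)s^{-d}$ sites per unit volume. Let $\Q$ be obtained from $\P$ by setting $J_e=1$ on a uniformly translated copy of the grid. By convexity of relative entropy, $h(\Q)\le ds^{1-d}\log(1/p)$.

Summing over the spins of degree two turns the Ising model on the grid into the pure model at $\beta'$, where $\tanh\beta'=(\tanh\beta)^s$. By the Griffiths inequalities, $m_x\ge(\tanh\beta)^sm_*(\beta')$ at every site of the grid. The right-hand side tends to $1$ as $\beta\to\infty$. Hence
\[
\limsup_{\beta\to\infty}A(\beta)\le\frac{ds}{d(s-1)+1}\log\frac1p,
\]
and the first claim follows as $s\to\infty$.

For the second claim, let $\vartheta$ be the percolation probability at $p'$. Then
\[
q_\beta(\P_{p'})\le\vartheta,\qquad h(\P_{p'})\ge dp'\log(1/p)-d\log2.
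\]
We may assume that $\vartheta>0$, so that $p'\ge1/(2d)$. The infinite clusters have at least $\vartheta$ edges per unit volume, because each of their components inside a box touches its boundary. Counting also the isolated edges, and using $\vartheta\le1$, we obtain
\[
dp'-\vartheta\ge\max\bigl\{dp'(1-p')^{4d-2},\ dp'-1\bigr\}\ge2c
\]
for some $c=c(d)>0$. If $c\log(1/p)\ge d\log2$, it follows that
\[
h(\P_{p'})\ge(\vartheta+c)\log\frac1p\ge(1+c)\,\vartheta\log\frac1p.\qedhere
\]
\end{proof}

Thus, at strong dilution and low temperature, sparse networks produce a given large eigenvalue at a lower exponential cost than homogeneous droplets do.

\appendix

\section{Proofs of the technical lemmas}\label{sec:app}

\subsection{Coarse-grained clusters}\label{app:blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We may assume that $j>3^d$. Call a block \emph{crossed} if it contains a site $y$ that is connected to $\Lambda_s(y)^c$ in some $\omega_i$. If $y\notin\Lambda_s(x)$ lies in a cluster of $x$, then $y$ is connected to $x\notin\Lambda_s(y)$. At most $3^d$ blocks meet $\Lambda_s(x)$. On the event $\Gamma(x)=\Gamma$, all other blocks of $\Gamma$ are therefore crossed.

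Among these other blocks, we select a deterministic family $\Gamma'$ of at least $(j-3^d)/4^d$ blocks whose indices are congruent modulo $4$. The event that a block $D$ is crossed depends only on the edges meeting $D+\Lambda_s$, and these edge sets are disjoint for distinct $D\in\Gamma'$. Condition on $J$ and on all other edges of $\omega_1,\dots,\omega_k$. By \eqref{eq:arm} and a union bound, $D$ is then crossed with probability at most
\[
Z_D=k\sum_{y\in D}m_y^{\Lambda_s(y)}.
\]
Hence, given $J$, all blocks of $\Gamma'$ are crossed with probability at most $\prod_{D\in\Gamma'}Z_D$. The variables $Z_D$ depend on disjoint sets of couplings, and each has mean at most $\delta$. Taking the expectation proves the lemma.
\end{proof}

\subsection{Density of states}\label{app:dos}

\begin{proof}[Proof of Lemma~\ref{lem:dos}]
For (i), pack $(1-o(1))|\Lambda_n|/|B|$ disjoint translates $B_i$ of $B$ into $\Lambda_n$. Let $v_i$ be a nonnegative unit eigenvector of $G^{B_i}$ for its largest eigenvalue. The $v_i$ are orthonormal, and $\langle v_i,G^{\Lambda_n}v_i\rangle\ge\norm{G^{B_i}}$ by monotonicity in the domain. Since $F\ge0$ is convex and nondecreasing,
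\[
\tr F(G^{\Lambda_n})\ge\sum_i\langle v_i,F(G^{\Lambda_n})v_i\rangle\ge\sum_iF\bigl(\langle v_i,G^{\Lambda_n}v_i\rangle\bigr)\ge\sum_iF\bigl(\norm{G^{B_i}}\bigr).
\]
Taking the expectation gives (i).

For (ii), let $a_k=\E\,G^k(0,0)\in[0,\infty]$, where $G^k$ is the $k$-fold product of the nonnegative kernel $G$. For $R<n$, monotonicity in the domain and translation invariance give
\[
\frac{|\Lambda_{n-R}|}{|\Lambda_n|}\,\E\,(G^{\Lambda_R})^k(0,0)\le\int t^k\,d\nu_n(t)\le a_k.
\]
Letting $n\to\infty$ and then $R\to\infty$, we see that the $k$-th moment of $\nu_n$ converges to $a_k$. By \eqref{eq:EM}, $a_k\le Ck!\,\theta^{-k}$, so these moments determine a unique probability measure $\nu$, and $\nu_n\to\nu$ weakly. The remaining claims follow from \eqref{eq:EM} by Fatou's lemma and uniform integrability.
\end{proof}

\subsection{Screening}\label{app:screen}

We use two facts about the pure random-cluster model at $\beta>\beta_0$. Call a box of radius $r$ \emph{good} if the configuration restricted to it has a cluster that touches all $2d$ faces and contains every open path in the box of diameter at least $r$. There is $c>0$ such that the following hold for all large $r$ divisible by $4$.
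\begin{enumerate}
\item[(a)] Under any boundary condition on $\Lambda_{2r}$, the box $\Lambda_r$ is good with probability at least $1-e^{-cr}$.
\item[(b)] For an edge $e$ containing the origin, the probabilities that $e$ is open under any two boundary conditions on $\Lambda_r$ differ by at most $\exp(-c(\log r)^{1+c})$.
\end{enumerate}
For $d\ge3$, fact (a) follows from \cite{Pisztora1996,Bodineau2005} and is stated in \cite[(3.1)]{DGR2020}, while fact (b) is \cite[Proposition 1.5]{DGR2020}. For $d=2$, both are standard consequences of planar duality, since the dual one-arm probability decays exponentially under any boundary condition by \cite{ABF1987} and \eqref{eq:SL}.

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
Consider the layer and its middle surface,
\[
L=\{x:n+2r\le|x|\le n+4r\},\qquad\Sigma=\{z:|z|=n+3r\}.
\]
The boxes $\Lambda_r(u)$ with $u\in L$ and $\Lambda_{2r}(z)$ with $z\in\Sigma$ lie in $B\setminus\Lambda_n$, where the couplings equal $1$. Moreover, $\Lambda_r(z)\subset L$ for $z\in\Sigma$.

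Let $\omega^0\le\omega^1$ be a monotone coupling of $\phi_B^0$ and $\phi_B^1$. Let $\mathcal G$ be the event that $\omega^0=\omega^1$ on all edges contained in $L$, and that $\Lambda_r(z)$ is good for every $z\in\Sigma$. By the domain Markov property, (a), (b) and a union bound, $\mathcal G$ fails with probability at most
\[
\epsilon_n:=Cn^d\bigl(e^{-cr}+e^{-c(\log r)^{1+c}}\bigr).
\]
This bound tends to $0$ and does not depend on the couplings in $\Lambda_n$.

We claim that, on $\mathcal G$, all open paths in $L$ from $\{|x|=n+2r\}$ to $\{|x|=n+4r\}$ are connected to each other within $L$. Let $z,z'\in\Sigma$ be neighbors. The crossing cluster of $\Lambda_r(z)$ contains a path of diameter at least $2r-1$ inside $\Lambda_r(z)\cap\Lambda_r(z')$, so it meets the crossing cluster of $\Lambda_r(z')$. Since $\Sigma$ is connected, all these clusters are connected within $L$. An open path across $L$ visits some $z\in\Sigma$ and then reaches distance $r$ from $z$. It therefore meets the crossing cluster of $\Lambda_r(z)$, which proves the claim.

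Let $O$ be the set of edges with no endpoint in $\Lambda_{n+2r-1}$. The restriction of $\omega^i$ to $O$ induces a partition of $\{|x|=n+2r\}$, where $B^c$ is wired for $i=1$. On $\mathcal G$, the two partitions coincide. Indeed, suppose that $u$ and $v$ are connected in $\omega^1|_O$. Either they are connected within $L$, or each of them is connected within $L$ to $\{|x|=n+4r\}$. By the claim, they are connected within $L$ in both cases, and hence in $\omega^0|_O$. The converse holds because $\omega^0\le\omega^1$.

For $x,y\in\Lambda_n$, the conditional probability of $x\lr y$ given the edges in $O$ is the same function of this partition under $\phi^0_B$ and $\phi^1_B$, by the domain Markov property. Therefore
\[
G^B(x,y)\ge\langle\sigma_x\sigma_y\rangle_B^+-\epsilon_n\ge m_x^Bm_y^B-\epsilon_n.\qedhere
\]
\end{proof}

\end{document}
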